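# Cohomological invariants and torsion cycles of $K(n)$-split varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective geometrically cellular variety in characteristic zero whose motive in the $n$-th Morava $K$-theory is split. We compute the group of Galois cohomology classes of degree $n+2$ which vanish over the function field of $X$. The answer is an exact sequence which extends to all degrees the sequence defining the Tits algebras. For projective homogeneous $X$ this group is isomorphic to the $p$-primary torsion of $\mathrm{CH}^{(p^n-1)/(p-1)+1}(X)$.

We also describe the $p$-primary torsion in the Chow groups of $X$ up to codimension $1+p+\dots+p^n$. For quadrics from $I^{n+2}$ we determine the torsion in codimension $2^n$ and prove its finiteness up to codimension $2^{n+1}$. These results sharpen theorems of Sechin and Semenov.

## 1. Introduction

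**1.1. Invariants of degree 2 and 3.** Fix a prime $p$ and a field $F$ of characteristic $0$. All Chow groups below are localized at $p$. For a smooth projective geometrically irreducible variety $X$ over $F$ put
$$H^m(F)=H^m_{\mathrm{et}}(F,\mathbb Q_p/\mathbb Z_p(m-1)),\qquad \mathrm{Inv}^m(X)=\mathrm{Ker}\big(H^m(F)\to H^m(F(X))\big).$$

Suppose that $X$ is the variety of Borel subgroups of a group of inner type. Then these kernels contain the $p$-components of the invariants of the group, such as the Tits algebras and the Rost invariant. In degrees $2$ and $3$ they are computed by algebraic cycles:
$$\mathrm{CH}^1(\overline X)/\mathrm{CH}^1(X)\simeq \mathrm{Inv}^2(X),\qquad \mathrm{Tors}\,\mathrm{CH}^2(X)\simeq \mathrm{Inv}^3(X)\big/F^\times\!\cdot\mathrm{Inv}^2(X).$$
The first formula comes from the Hochschild–Serre spectral sequence (see [MT95]). The second is due to Peyre [Pe98]. Kahn [Ka99] studied such relations for geometrically cellular varieties.

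**1.2. Split Morava motives.** Sechin and Semenov [SS] proposed that the splitting of the $K(n)$-motive should reflect the vanishing of the invariants of degree at most $n+1$. They confirmed this for quadratic forms, for the Rost invariant and for the degree $5$ invariant of $\mathrm E_8$ [SS, Proposition 6.18, Theorem 9.1]. Lavrenov and Sechin [LS25] proved one direction for all projective homogeneous varieties of inner type, in the presence of roots of unity.

Put $b_n=\frac{p^n-1}{p-1}$. For geometrically cellular $X$ with split $K(n)$-motive, $\mathrm{CH}^r(X)$ is torsion-free for $r\le b_n$ and has finite torsion for $r\le p^n$ [SS, Theorems 7.19, 7.23]. For quadrics from $I^{n+2}$, [SS, Theorem 8.14] bounds the torsion in $\mathrm{CH}^{2^n}$. The bound depends on the dimension and can be as large as $\mathbb Z/2^{2^n}$.

These results leave open the invariants of degree $n+2$ and the torsion in codimension $b_n+1$. We compute both and relate them to each other.

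**1.3. An exact sequence in every degree.** Let $X$ be geometrically cellular with split $K(n)$-motive, $n\ge1$, and let $b=b_{n+1}=1+p+\dots+p^n$. Our main result, Theorem 5.1, gives a natural exact sequence
$$0\to BP\langle n\rangle^b(X)\to BP\langle n\rangle^b(\overline X)\to H^{n+2}(F)\to H^{n+2}_{\mathrm{nr}}(X)\to 0$$
and an isomorphism
$$\mathrm{Tors}\,BP\langle n\rangle^{b+1}(X)\simeq \mathrm{Inv}^{n+3}(X)\big/F^\times\!\cdot\mathrm{Inv}^{n+2}(X).$$
Here $BP\langle n\rangle^*$ is the truncated Brown–Peterson theory. Since $BP\langle 0\rangle^*=\mathrm{CH}^*$, the formulas of 1.1 correspond to $n=0$. We assume neither homogeneity, nor Rost nilpotence, nor the presence of roots of unity.

**1.4. Torsion in Chow groups.** The exact sequence has the following consequences.

* The torsion in $\mathrm{CH}^r(X)$ is finite for all $r\le 1+p+\dots+p^n$, and is given by a formula in terms of rational cycles (Theorem 5.3).
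* For a quadric from $I^{n+2}$ the torsion in $\mathrm{CH}^{2^n}$ is $\mathbb Z/2$ if the form is similar to an anisotropic $(n+2)$-fold Pfister form, and is zero otherwise. The torsion is finite up to codimension $2^{n+1}$ (Theorem 6.3).
* For projective homogeneous $X$ one has $\mathrm{Tors}\,\mathrm{CH}^{b_n+1}(X)\simeq\mathrm{Inv}^{n+2}(X)$ (Theorem 7.2).
* For the variety of Borel subgroups of an inner group with trivial Tits algebras, the absence of torsion up to codimension $b_n$ is equivalent to the splitting of the $K(n)$-motive (Corollary 7.3).

For non-homogeneous $X$ and $n\geq 2$ we identify $\mathrm{Inv}^{n+2}(X)$ with the torsion in $BP\langle n-1\rangle^{b_n+1}(X)$. This group surjects onto the torsion in the Chow group, but we do not know whether the map is injective.

**1.5. The method.** We decompose the spectrum $BP\langle n\rangle$ into its local cohomology at the ideal $(p,v_1,\dots,v_n)$ and its localization away from this ideal, in the sense of Greenlees–May [GM95]. In the relevant degrees the first part is computed by the norm residue theorem, and the second part sees only $\overline X$.

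The resulting passage from degree $n+2$ to codimension $b$ is a form of Voevodsky's composite of Milnor operations [Vo11]. Semenov [Sem16] used that composite to construct the invariant of $\mathrm E_8$. The auxiliary module in Lemma 4.2 is modelled on the truncation of $\mathrm{MGL}$ in the Chow $t$-structure [BKWX22].

## 2. Definitions and notation

Throughout $n\ge1$, and $X$ is smooth, projective and geometrically irreducible. We write $\overline X=X\times_F\overline F$. Algebraic cobordism $\Omega^*$ [LM], the Lazard ring $\mathbb L$ and the spectrum $\mathrm{MGL}$ are localized at $p$.

**2.1. Oriented theories.** Choose polynomial generators $x_j$ of the integral Lazard ring, $\deg x_j=-j$, such that all characteristic numbers of $v_i:=x_{p^i-1}$ are divisible by $p$. Put $v_0=p$ and $I(m)=(v_0,\dots,v_{m-1})$. Sending the other generators to zero, define
$$BP\langle m\rangle^*=\Omega^*\otimes_{\mathbb L}\mathbb Z_{(p)}[v_1,\dots,v_m].$$
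We abbreviate
$$B^*=BP\langle n\rangle^*,\qquad P=\mathbb Z_{(p)}[v_1,\dots,v_n],\qquad b=b_{n+1},\qquad \varepsilon=\sum_{i=1}^n(p^i-1)=b-n-1\ge1 .$$

As in [SS], $K(n)^*$ is a Morava $K$-theory with coefficient ring $K(n)=\mathbb Z_{(p)}[v_n^{\pm1}]$. We call $X$ *$K(n)$-split* if its $K(n)$-motive is a sum of Tate motives. This implies the hypothesis $K(n)^*(X)\simeq K(n)^*(\overline X)$ used in [SS, Section 7]. For geometrically cellular varieties satisfying Rost nilpotence the two conditions are equivalent [SS, Lemma 7.8].

We call $X$ *geometrically split* if the Chow motive of $\overline X$ is a sum of Tate motives. This holds if $\overline X$ is cellular. Decompositions of Chow motives lift to $\Omega^*$ by [VY07], so in this case $B^*(\overline X)$ is a free $P$-module of finite rank.

**2.2. Motivic and Galois cohomology.** We write $H^{a,s}$ for motivic cohomology with coefficients in $\mathbb Q_p/\mathbb Z_p$. Let $H^m_{\mathrm{nr}}(X)\subset H^m(F(X))$ be the unramified subgroup, and let $\eta^m\colon H^m(F)\to H^m_{\mathrm{nr}}(X)$ be the restriction. Its kernel is $\mathrm{Inv}^m(X)$.

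By the norm residue theorem [Vo11], the map from $H^{a,s}$ to $H^a_{\mathrm{et}}(-,\mathbb Q_p/\mathbb Z_p(s))$ is bijective on smooth varieties for $a\le s$. Moreover, for $s\ge0$ there is an exact sequence
$$0\to H^{s+1,s}(X)\to H^{s+1}_{\mathrm{et}}(X)\to H^{s+1}_{\mathrm{nr}}(X)\to H^{s+2,s}(X)\to H^{s+2}_{\mathrm{et}}(X),\tag{2.3}$$
where the étale groups have coefficients $\mathbb Q_p/\mathbb Z_p(s)$.

**2.4. Pfister forms.** Let $p=2$. Then $H^m_{\mathrm{et}}(F,\mathbb Z/2)$ is the subgroup of $H^m(F)$ killed by $2$. It is generated by the symbols $[\pi]$ of $m$-fold Pfister forms $\pi$.

By [OVV07, Theorem 2.1], the kernel of $H^*_{\mathrm{et}}(F,\mathbb Z/2)\to H^*_{\mathrm{et}}(F(\pi),\mathbb Z/2)$ is the ideal generated by $[\pi]$. A quadric has a zero-cycle of degree $2$, so the kernel of $H^m(F)\to H^m(F(\pi))$ is the degree $m$ part of this ideal.

## 3. Cobordism of $K(n)$-split varieties

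The next proposition takes the place of [SS, Proposition 7.10] and does not require Rost nilpotence. As there, the tool is the action of the Landweber–Novikov operations.

**Proposition 3.1.** *Let $X$ be $K(n)$-split. There is $k$ such that for $0\le i\le n$ the class $v_i^k\Delta_X\in\Omega^*(X\times X)$ is a sum of external products.*

*Proof.* Let $A$ be the cokernel of $\Omega^*(X)\otimes_{\mathbb L}\Omega^*(X)\to\Omega^*(X\times X)$. The Landweber–Novikov operations make $A$ a graded comodule [Sec18, Proposition 2.10]. By [LM, Theorem 4.4.7] it is generated over $\mathbb L$ in degrees $0,\dots,2\dim X$. The Künneth formula for a split motive gives $A\otimes_{\mathbb L}K(n)=0$.

Sums of external products form an ideal for the composition of correspondences. Hence an element of $\mathbb L$ which kills $\Delta_X$ in $A$ kills all of $A$. It therefore suffices to prove that $A[v_m^{-1}]=0$ for $0\le m\le n$. We use induction on $m$.

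The rational comodule $A\otimes\mathbb Q$ is free over $\mathbb L\otimes\mathbb Q$. Since $A\otimes_{\mathbb L}K(n)=0$, it vanishes. This settles $m=0$.

Let $m\geq1$ and assume $A[v_m^{-1}]\ne0$. By induction $I(m)$ acts nilpotently on $A$, so $(A/I(m)A)[v_m^{-1}]\neq0$. The scheme $\mathrm{Spec}\,\mathbb F_p[v_m^{\pm1}]$ is faithfully flat over the stack of formal groups of height exactly $m$ (see [Na07]). Thus $A\otimes_{\mathbb L}\mathbb F_p[v_m^{\pm1}]\ne0$, and there is a non-zero homogeneous $\mathbb L$-linear map $\varphi\colon A\to\mathbb F_p[v_m^{\pm1}]$. The degrees of $A$ are bounded above, so $\varphi$ takes values in $v_m^{-l}\mathbb F_p[v_m]$ for some $l$.

Composing the total Landweber–Novikov operation with $\varphi$, we get a non-zero homogeneous map
$$\Psi\colon A\to A[t_1,t_2,\dots]\to v_m^{-l}\,\mathbb F_p[v_m,t_1,t_2,\dots],\qquad \deg t_j=-j .$$
It is linear with respect to the ring homomorphism $\sigma\colon\mathbb L\to\mathbb F_p[v_m,t_1,t_2,\dots]$ obtained from the total operation on $\mathbb L$. The homogeneous components of the target are finite, and $A$ is generated in finitely many degrees. Hence $\Psi(A)$ is a finitely generated $\mathbb L$-module.

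The annihilator of $\Psi(A)$ is $\mathrm{Ker}\,\sigma$. This is an invariant prime ideal which contains $I(m)$ but not $v_m$, so it equals $I(m)$ by [La73]. Thus the support of $\Psi(A)$ contains the kernel of $\mathbb L\to K(n)/p$. By Nakayama's lemma $\Psi(A)\otimes_{\mathbb L}K(n)\neq0$. This contradicts $A\otimes_{\mathbb L}K(n)=0$. $\square$

**Corollary 3.2.** *Let $X$ be $K(n)$-split and geometrically split. The kernel and the cokernel of*
$$\mathrm{res}\colon B^*(X)\to B^*(\overline X)$$
*are killed by $v_0^k,\dots,v_n^k$. In particular, the kernel is $\mathrm{Tors}\,B^*(X)$, and the cokernel $C$ is finite.*

*Proof.* If $v_i^k\Delta_X=\sum a_j\times a_j'$, then $v_i^ky=\sum \pi_*(ya_j)\,a_j'$ for every class $y$ on $X$ or on $\overline X$, where $\pi$ is the structure map. The coefficients $\pi_*(ya_j)$ lie in $P$ and do not change under field extensions. $\square$

## 4. Local cohomology of the truncated Brown–Peterson spectrum

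In this section $X$ is $K(n)$-split and geometrically split.

**4.1. Modules over $\mathrm{MGL}$.** We work in the stable category of $\mathrm{MGL}$-modules over $F$. We identify a smooth variety $Y$ with the compact object $\mathrm{MGL}\wedge Y_+$. For modules $M$ and $E$ put
$$E^r_w(M)=\mathrm{Hom}(M,\Sigma^{2r-w,r}E),\qquad E_w(M)=\bigoplus_rE_w^r(M).$$
Each $E_w(M)$ is a graded $\mathbb L$-module, and boundary maps lower $w$ by one. Put $S(k,s)=\Sigma^{k-2s,-s}\mathrm{MGL}$. Morphisms $S(k,s)\to E$ are the elements of $E^s_k(F)$, and
$$(E\otimes S(k,s))^r_w(M)=E^{r-s}_{w-k}(M).$$

We use three known facts.

(a) For smooth $Y$ one has $\mathrm{MGL}_0(Y)=\Omega^*(Y)$ and $\mathrm{MGL}_w(Y)=0$ for $w<0$ ([Le09], [Ho15]).

(b) The module $\mathrm{MGL}/(x_1,x_2,\dots)$ is the $p$-local motivic cohomology spectrum $H\mathbb Z$ (Hopkins–Morel, Hoyois [Ho15]).

(c) By duality [Ri05] and the Thom isomorphism, morphisms $X\to\Sigma^{2j,j}X$ are the correspondences in $\Omega^{\dim X+j}(X\times X)$. An external product factors through some $\Sigma^{2i,i}\mathrm{MGL}$.

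Let $B$ be the quotient of $\mathrm{MGL}$ by all $x_j$ other than $v_1,\dots,v_n$ (cf. [LT15]). By (a), $B_0(Y)=B^*(Y)$ and $B_w(Y)=0$ for $w<0$.

**Lemma 4.2.** *There is a triangle $K\to\mathrm{MGL}\to R$ with the following properties.*

1. *The map $\mathbb L\to R_0(F)$ is bijective, and $R_w(F)=0$ for $w\ne0$.*
2. *$K$ is the colimit of a sequence $0=K^{(0)}\to K^{(1)}\to\cdots$ in which $K^{(k)}/K^{(k-1)}$ is a sum of modules $S(k,s)$ with $s\ge1$.*

*Proof.* Put $R^{(0)}=\mathrm{MGL}$. Let $R^{(k)}$ be the cone of the morphism $\bigoplus S(k,s)\to R^{(k-1)}$ given by homogeneous generators of the $\mathbb L$-module $R^{(k-1)}_k(F)$. This kills the group with index $k$ and preserves those with smaller index. Set $R=\mathrm{colim}\,R^{(k)}$, and let $K^{(k)}$ be the fibre of $\mathrm{MGL}\to R^{(k)}$.

We check inductively that the generators can be taken in degrees $s\geq1$. The $x_j$ form a regular sequence in $\mathbb L$, so (b) gives
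$$R^{(k-1)}_k(F)\otimes_{\mathbb L}\mathbb Z_{(p)}=(R^{(k-1)}\otimes H\mathbb Z)_k(F).$$
The module $R^{(k-1)}\otimes H\mathbb Z$ is an iterated extension of $H\mathbb Z$ and of sums of modules $S(j,s)\otimes H\mathbb Z$ with $s\ge1$. Motivic cohomology of $F$ vanishes in negative weights, and in weight $0$ outside degree $0$. So the right-hand side vanishes in degrees $\le0$.

Hence every element of $R^{(k-1)}_k(F)$ of degree $\le0$ is an $\mathbb L$-linear combination of elements of larger degree. Iterating, we reach elements of positive degree. $\square$

For $k=1$ the displayed formula also shows that $\mathrm{MGL}^1_1(F)\to H\mathbb Z^1_1(F)=F^\times\otimes\mathbb Z_{(p)}$ is surjective.

**4.3. Removing the cells of small codimension.** Let $c\ge0$ be such that $\mathrm{CH}^i(X)\to\mathrm{CH}^i(\overline X)$ is surjective for all $i<c$. Choose classes $z_\lambda\in\Omega^{i_\lambda}(X)$ whose images form a basis of $\mathrm{CH}^{<c}(\overline X)$, taking the class $1$ in codimension $0$. They define a triangle of compact objects
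$$N\to X\to T=\bigoplus_\lambda\Sigma^{2i_\lambda,i_\lambda}\mathrm{MGL}.$$

The images of the $z_\lambda$ are part of a $P$-basis of $B^*(\overline X)$. So $B_0(T)$ embeds in $B^*(\overline X)$, and
$$W=B^*(\overline X)/B_0(T)$$
is a free $P$-module with a basis in degrees $\ge c$.

We have $B_w(N)=0$ for $w<0$ and $B_0(N)=B^*(X)/B_0(T)$. The induced map $\rho\colon B_0(N)\to W$ has the same kernel and cokernel as $\mathrm{res}$.

**Lemma 4.4.**

1. *If $a\le s$ and $a<2c$, then $H^{a,s}(N)=0$.*
2. *If $s\geq 0$ and $s+1<2c$, then $H^{s+1,s}(N)\simeq\mathrm{Inv}^{s+1}(X)$, and $\mathrm{Coker}\,\eta^{s+1}$ embeds in $H^{s+2,s}(N)$.*

*Proof.* The cycle classes of the $z_\lambda$ define morphisms of complexes of Galois modules
$$\bigoplus_\lambda\mu_{p^t}^{\otimes(s-i_\lambda)}[-2i_\lambda]\to R\pi_*\mu_{p^t}^{\otimes s}.$$
Since $X$ is geometrically split, their cones have cohomology only in degrees $\ge2c$. Passing to the colimit over $t$, we see that
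$$\bigoplus_\lambda H^{a-2i_\lambda}_{\mathrm{et}}(F,\mathbb Q_p/\mathbb Z_p(s-i_\lambda))\to H^a_{\mathrm{et}}(X,\mathbb Q_p/\mathbb Z_p(s))$$
is bijective for $a<2c$ and injective for $a=2c$.

By 2.2, $H^{a,s}(T)$ is the sum of those terms on the left for which $i_\lambda\ge a-s$. Consequently, for $a\le 2c$ the group $H^{a,s}(T)$ embeds in the étale cohomology of $X$, and hence in $H^{a,s}(X)$. It coincides with $H^{a,s}(X)$ if $a\le s$ and $a<2c$. The long exact sequence now gives (1).

In the situation of (2) we get $H^{s+1}_{\mathrm{et}}(X)=H^{s+1}(F)\oplus H^{s+1,s}(T)$. The second summand vanishes at the generic point. By (2.3),
$$H^{s+1,s}(X)=\mathrm{Inv}^{s+1}(X)\oplus H^{s+1,s}(T),\qquad \mathrm{Coker}\,\eta^{s+1}=\mathrm{Ker}\big(H^{s+2,s}(X)\to H^{s+2}_{\mathrm{et}}(X)\big).$$
Both claims follow, because $H^{s+2,s}(T)$ embeds in $H^{s+2}_{\mathrm{et}}(X)$. $\square$

**4.5. The functors $\Gamma$ and $\Lambda$.** Let $\Gamma_i$ be the fibre of $\mathrm{MGL}\to\mathrm{MGL}[v_i^{-1}]$. For a module $E$ put $\Gamma E=\Gamma_0\otimes\dots\otimes\Gamma_n\otimes E$, and define $\Lambda E$ by the triangle
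$$\Gamma E\to E\to\Lambda E.$$
For an $\mathbb L$-module $V$, let $\check H^t(V)$, $0\le t\le n$, be the cohomology of the Čech complex
$$\bigoplus_iV[v_i^{-1}]\to\bigoplus_{i<j}V[(v_iv_j)^{-1}]\to\dots\to V[(v_0\cdots v_n)^{-1}].$$
For compact $M$, the corresponding finite filtration of $\Lambda E$ gives a spectral sequence
$$\check H^t(E_w(M))\Rightarrow(\Lambda E)_{w-t}(M).\tag{4.6}$$

**Proposition 4.7.**

1. *$(\Lambda B)^r_w(N)=0$ for $w<0$ and $r<c+\varepsilon$.*
2. *For $r\le c+\varepsilon$ there is an isomorphism $(\Lambda B)^r_0(N)\simeq W^r$ under which the map from $B^r_0(N)$ becomes $\rho$.*
3. *For $r\le c+\varepsilon$ the group $(\Lambda B)^r_1(N)$ is generated by the products $\mathrm{MGL}^s_1(F)\cdot(\Lambda B)^{r-s}_0(N)$ with $s\ge1$.*

*Proof.* First consider $E=B\otimes R$. By Lemma 4.2(1), $E_w(F)=0$ for $w\neq0$. By Proposition 3.1 and (c), the module $E_w(X)$ is then killed by powers of $v_0,\dots,v_n$ for $w\ne0$.

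For $M=X$, $T$ or $N$, Lemma 4.2(2) gives $(B\otimes K)_w(M)=0$ for $w\le0$. So $E_w(M)=B_w(M)$ for $w\leq 0$. In particular $E_0(T)\to E_0(X)$ is injective, and therefore $E_w(N)$ is a quotient of $E_w(X)$ for $w\geq1$.

Thus only the row $w=0$ of (4.6) is non-zero for $E$ and $N$. By Corollary 3.2,
$$(\Lambda E)_{-t}(N)=\check H^t(B_0(N))=\check H^t(W).$$
The sequence $v_0,\dots,v_n$ is regular on $W$ and has length at least $2$. Hence $\check H^0(W)=W$, $\check H^t(W)=0$ for $0<t<n$, and
$$\check H^n(W)=W\otimes_PP/(v_0^\infty,\dots,v_n^\infty).$$
The last module lives in degrees $\ge c+\varepsilon$. We conclude that $(\Lambda E)_0(N)=W$, that $(\Lambda E)_w(N)=0$ for $w>0$, and that $(\Lambda E)^r_w(N)=0$ for $w<0$ and $r<c+\varepsilon$.

Now use the triangle $\Lambda B\otimes K\to\Lambda B\to\Lambda E$. For $w\le0$ consider the statement
$$(*_w)\qquad(\Lambda B)^r_j(N)=0\quad\text{for all }j<w\text{ and }r<c+\varepsilon .$$
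By (4.6), $(*_{-n})$ holds. If $(*_w)$ holds, then Lemma 4.2(2) gives $(\Lambda B\otimes K)^r_j(N)=0$ for $j\le w$ and $r\le c+\varepsilon$. It follows that
$$(\Lambda B)^r_w(N)\simeq(\Lambda E)^r_w(N)\qquad\text{for }r\le c+\varepsilon .$$
For $w<0$ this yields $(*_{w+1})$, which proves (1). For $w=0$ it yields (2).

Finally, let $r\le c+\varepsilon$. We have $(\Lambda E)^r_1(N)=0$, and (1) gives $(\Lambda B\otimes K/K^{(1)})^r_1(N)=0$. So $(\Lambda B\otimes K^{(1)})^r_1(N)\to(\Lambda B)^r_1(N)$ is surjective. This is (3). $\square$

**Proposition 4.8.** *Given $r$ and $w$, put $s=r-\varepsilon$ and $a=2s-w-n-1$. There is a homomorphism*
$$\gamma\colon H^{a,s}(M)\to(\Gamma B)^r_w(M),$$
*induced by a morphism of $\mathrm{MGL}$-modules and compatible with field extensions. For $M=N$ and $a\le2c$, it is injective if $a\le s+2$ and bijective if $a\le s+1$.*

*Proof.* Let $d_i=p^i-1$. For $i\ge1$ the module $\Gamma_i$ is a sequential colimit with successive cones $\Sigma^{-2k_id_i-1,-k_id_i}\mathrm{MGL}/v_i$, where $k_i=1,2,\dots$. Moreover, $B/(v_1,\dots,v_n)=H\mathbb Z$ and $\Gamma_0\otimes H\mathbb Z=\Sigma^{-1,0}H(\mathbb Q_p/\mathbb Z_p)$.

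Hence $\Gamma B$ is a sequential colimit whose successive cones are finite sums of modules
$$\Sigma^{-2j-n-1,-j}H(\mathbb Q_p/\mathbb Z_p),\qquad j=\sum_{i=1}^n k_id_i .$$
The first term is a single such module, with $j=\varepsilon$. Its morphism to $\Gamma B$ defines $\gamma$. All later terms have $j>\varepsilon$.

Therefore $\gamma$ is injective if $H^{a-1-2k,s-k}(M)=0$ for all $k\ge1$. It is surjective if $H^{a-2k,s-k}(M)=0$ for all $k\ge1$. Now apply Lemma 4.4(1). $\square$

## 5. $K(n)$-split varieties, Galois cohomology and $p$-torsion

**Theorem 5.1.** *Let $n\ge1$ and $b=1+p+\dots+p^n$. Let $X$ be a smooth projective geometrically irreducible variety which is $K(n)$-split and geometrically split.*

1. *The restriction $BP\langle n\rangle^r(X)\to BP\langle n\rangle^r(\overline X)$ is bijective for $r<b$. The map $\eta^m$ is bijective for $1\le m\le n+1$.*
2. *There is an exact sequence, natural in $X$ and $F$,*
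$$0\to BP\langle n\rangle^b(X)\to BP\langle n\rangle^b(\overline X)\to H^{n+2}(F)\xrightarrow{\eta^{n+2}}H^{n+2}_{\mathrm{nr}}(X)\to0 .$$
*In particular, $\mathrm{Inv}^{n+2}(X)$ is finite.*
3. *There is an isomorphism*
$$\mathrm{Tors}\,BP\langle n\rangle^{b+1}(X)\simeq\mathrm{Inv}^{n+3}(X)\big/F^\times\!\cdot\mathrm{Inv}^{n+2}(X),$$
*and the cokernel of $\eta^{n+3}$ is finite.*

*Proof.* Let $c$ and $N$ be as in 4.3, and write $G^r_w=(\Gamma B)^r_w(N)$. By Proposition 4.7(2), for $r\le c+1$ we have an exact sequence
$$(\Lambda B)^r_1(N)\xrightarrow{\partial}G^r_0\to B^r_0(N)\xrightarrow{\rho}W^r\xrightarrow{\partial}G^r_{-1}\to0 .\tag{5.2}$$
In particular, $C^r\simeq G^r_{-1}$ for these $r$.

*Step 1: one can take $c=b$.* The value $c=0$ satisfies the condition of 4.3. Suppose that some $c<b$ satisfies it. For $(r,w)=(c,-1)$ the indices in Proposition 4.8 are $s=c-\varepsilon\le n$ and $a=2s-n\le s<c$. By Proposition 4.8 and Lemma 4.4(1), $G^c_{-1}=0$.

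Hence $C^c=0$, and $\mathrm{CH}^c(X)\to\mathrm{CH}^c(\overline X)$ is surjective. So $c+1$ also satisfies the condition. From now on $c=b$. Note that $n+4\le2b$.

*Step 2: the groups $G^r_0$ and $G^r_{-1}$.* Proposition 4.8 and Lemma 4.4 give the following.

| $r$ | $w$ | $(a,s)$ | $G^r_w$ |
|---|---|---|---|
| $\le b$ | $0$ | $a\le s\le n+1$ | $0$ |
| $<b$ | $-1$ | $a\le s\le n$ | $0$ |
| $b$ | $-1$ | $(n+2,\,n+1)$ | $\mathrm{Inv}^{n+2}(X)$ |
| $b+1$ | $0$ | $(n+3,\,n+2)$ | $\mathrm{Inv}^{n+3}(X)$ |
| $b+1$ | $-1$ | $(n+4,\,n+2)$ | contains $\mathrm{Coker}\,\eta^{n+3}$ |

By (5.2), $\mathrm{res}$ is injective for $r\le b$ and surjective for $r<b$, and $C^b\simeq\mathrm{Inv}^{n+2}(X)$. Moreover, $\mathrm{Coker}\,\eta^{n+3}$ embeds in the finite group $C^{b+1}$.

*Step 3: codimension $b+1$.* The maps $\partial$ and $\gamma$ commute, up to sign, with multiplication by elements of $\mathrm{MGL}_1(F)$. By Proposition 4.7(3), the image of $\partial$ in $G^{b+1}_0$ is generated by the products $\mathrm{MGL}^s_1(F)\cdot G^{b+1-s}_{-1}$ with $s\ge1$.

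By Step 2 only $s=1$ contributes. By the remark after Lemma 4.2, the image is $F^\times\cdot\mathrm{Inv}^{n+2}(X)$. Together with (5.2) and Corollary 3.2, this proves (3).

*Step 4: the maps $\eta^m$.* For $w\le-2$ and $r\le b$ we have $G^r_w\simeq(\Lambda B)^r_{w+1}(N)=0$ by Proposition 4.7(1). For $0\le s\le n+1$, Proposition 4.8 gives embeddings
$$H^{s+1,s}(N)\hookrightarrow G^{s+\varepsilon}_{s-n-2},\qquad H^{s+2,s}(N)\hookrightarrow G^{s+\varepsilon}_{s-n-3}.$$
So the first group vanishes for $s\le n$, and the second for $s\le n+1$. By Lemma 4.4(2), $\eta^m$ is injective for $m\le n+1$ and surjective for $m\le n+2$. This proves (1) and the exactness in (2).

*Step 5: naturality.* Consider the composite
$$\mathrm{Inv}^{n+2}(X)\subset H^{n+2,n+1}(X)\xrightarrow{\gamma}(\Gamma B)^b_{-1}(X)\to(\Gamma_0\otimes B)^b_{-1}(X)=B^b(X)\otimes\mathbb Q_p/\mathbb Z_p .$$
It is natural and does not involve the classes $z_\lambda$. Its image dies over $\overline F$, so it lies in
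$$\mathrm{Ker}\big(B^b(X)\otimes\mathbb Q_p/\mathbb Z_p\to B^b(\overline X)\otimes\mathbb Q_p/\mathbb Z_p\big)=C^b.$$

Now restrict to $N$, and map the triangle $\Gamma B\to B\to\Lambda B$ to the triangle $\Gamma_0\otimes B\to B\to B[1/p]$. By the construction in Proposition 4.7(2), the map on the third terms induces the inclusion $W^b\subset W^b[1/p]$. Hence the composite above is the isomorphism of Step 2. $\square$

The ranges for $\mathrm{res}$ are optimal. For $p=2$, the quadric of an anisotropic $m$-fold Pfister form is $K(n)$-split when $m\ge n+2$ [SS, Proposition 6.18]. By 2.4 and the theorem, $\mathrm{res}$ is not surjective in codimension $b$ if $m=n+2$. It is not injective in codimension $b+1$ if $m=n+3$.

Recall that $C$ is the finite graded $P$-module $\mathrm{Coker}\big(BP\langle n\rangle^*(X)\to BP\langle n\rangle^*(\overline X)\big)$.

**Theorem 5.3.** *Let $X$ be as in Theorem 5.1.*

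1. *For $r\le1+p+\dots+p^n$ one has $\mathrm{Tors}\,\mathrm{CH}^r(X)\simeq\mathrm{Tor}_1^P(C,\mathbb Z_{(p)})^r$. This group is finite.*
2. *For $r\le b-p^{n-1}$, and in particular for $r\le p^n$, one has*
$$\mathrm{Tors}\,\mathrm{CH}^r(X)\simeq\big(C/(v_1,\dots,v_{n-1})C\big)^{r+p^n-1}.$$
3. *There is a natural isomorphism $\mathrm{Inv}^{n+2}(X)\simeq\mathrm{Tors}\,BP\langle n-1\rangle^{b_n+1}(X)$, and a natural surjection*
$$\theta\colon\mathrm{Inv}^{n+2}(X)\to\mathrm{Tors}\,\mathrm{CH}^{b_n+1}(X).$$
*For $n=1$ the map $\theta$ is bijective.*

*Proof.* Let $J$ be the image of $\mathrm{res}$. By Theorem 5.1 the kernel of $B^*(X)\to J$ lives in degrees $>b$. Hence $\mathrm{CH}^r(X)=(J\otimes_P\mathbb Z_{(p)})^r$ for $r\le b$. Since $B^*(\overline X)$ is free, the sequence $0\to J\to B^*(\overline X)\to C\to0$ gives an exact sequence
$$0\to\mathrm{Tor}_1^P(C,\mathbb Z_{(p)})^r\to\mathrm{CH}^r(X)\to\mathrm{CH}^r(\overline X).$$
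The first group is finite and the last is torsion-free. This proves (1).

With $d_i=p^i-1$, the Tor group is the middle homology of the Koszul complex
$$\bigoplus_{1\le i<j\le n}C^{r+d_i+d_j}\to\bigoplus_{1\le i\le n}C^{r+d_i}\to C^r .$$
The module $C$ vanishes in degrees $<b$. If $r\le b-p^{n-1}$, then $C^r=0$ and $C^{r+d_i}=0$ for $i<n$. This proves (2).

Take $r=b_n+1$, so that $r+d_n=b$. We define $\theta$ as the projection of $\mathrm{Inv}^{n+2}(X)\simeq C^b$ onto the group in (2). Finally, repeat the proof of (1) with $P/v_n$ in place of $\mathbb Z_{(p)}$. It identifies $\mathrm{Tors}\,BP\langle n-1\rangle^r(X)$ with $\mathrm{Ker}(v_n\colon C^b\to C^r)=C^b$. $\square$

## 6. Torsion in Chow groups of quadrics

**6.1. Known results.** In this section $p=2$. This loses nothing, since the torsion in the integral Chow groups of a quadric is $2$-primary.

Karpenko [Kar91] computed $\mathrm{CH}^2$ of all quadrics, which covers the case $n=1$ of Theorem 6.3(1). Rost showed that the Rost motive of a non-zero symbol of degree $n+2$ has torsion $\mathbb Z/2$ in codimension $2^n$ (see [KM02]). The bounds of [SS, Theorem 8.14] were obtained from the gamma filtration on Morava $K$-theory constructed in [Sec].

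Let $q$ be a form of dimension at least $3$ whose Witt class lies in $I^{n+2}$, or in $\langle a\rangle+I^{n+2}$ for some $a\in F^\times$. Its quadric $Q$ is $K(n)$-split [SS, Propositions 6.18, 6.21]. As in [SS], put $D=\dim Q$ and $d=[D/2]$, and define $j\in[0,2^n-2]$ by $D-d\equiv1+j\pmod{2^n-1}$.

Call $q$ *minimal* if it is anisotropic and $\dim q\le 2^{n+2}$. By the Arason–Pfister Hauptsatz, a minimal form has dimension $2^{n+2}$ or $2^{n+2}-1$ and is a neighbour of an anisotropic $(n+2)$-fold Pfister form.

The next lemma is a consequence of [OVV07]. Its proof follows the method of Theorem 2.10 there.

**Lemma 6.2.** *If $q$ is minimal, then $\mathrm{Inv}^{n+2}(Q)=\mathbb Z/2$ and $\mathrm{Inv}^{n+3}(Q)=F^\times\cdot\mathrm{Inv}^{n+2}(Q)$. Otherwise $\mathrm{Inv}^{n+2}(Q)=0$, and $\mathrm{Inv}^{n+3}(Q)$ has order at most $2$.*

*Proof.* The minimal case follows from 2.4. If $q$ is isotropic, both groups vanish. So assume $\dim q>2^{n+2}$.

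The group $\mathrm{Inv}^m(Q)$ is killed by $2$. Let $V$ be a finite subgroup, and choose finitely many symbols whose span contains $V$. If one of them lies outside $V$, pass to the function field of its Pfister form. By 2.4 this is injective on $V$. After finitely many such steps we reach a field $E$ over which $V$ is spanned by symbols.

The Pfister form of each non-zero symbol in $V$ becomes hyperbolic over $E(Q)$. By the subform theorem it contains a form similar to $q_E$. For $m=n+2$ this is impossible, so $V=0$. For $m=n+3$ the form $q_E$ is a neighbour of each of these Pfister forms. They therefore coincide, and $|V|\le2$. $\square$

**Theorem 6.3.** *Let $n\ge1$, and let $q$, $Q$ and $j$ be as in 6.1.*

1. *$\mathrm{Tors}\,\mathrm{CH}^{2^n}(Q)=\mathbb Z/2$ if $q$ is anisotropic of dimension $2^{n+2}$ or $2^{n+2}-1$. In all other cases $\mathrm{CH}^{2^n}(Q)$ is torsion-free.*
2. *For $r<3\cdot2^{n-1}$ the group $\mathrm{Tors}\,\mathrm{CH}^r(Q)$ is cyclic. It vanishes if moreover $r<2^n+j$. If $j=0$ and $q$ is not minimal, it vanishes for all $r<3\cdot2^{n-1}$.*
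3. *$\mathrm{Tors}\,\mathrm{CH}^r(Q)$ is finite for all $r\le2^{n+1}$.*

*Proof.* Here $b_n+1=2^n$ and $b=2^{n+1}-1$.

(1) By Theorem 5.3(3) and Lemma 6.2, the torsion vanishes if $q$ is not minimal, and has order at most $2$ if $q$ is minimal. In the latter case the Rost motive is a direct summand of the motive of $Q$, so the torsion is non-zero.

(2) By Theorem 5.3(2), the torsion is the component of $C/(v_1,\dots,v_{n-1})C$ of degree $b+(r-2^n)$. Let $h$ be the hyperplane class, which is rational. Let $l\in B^{D-d}(\overline Q)$ be the class of a maximal linear subspace. The $P[h]$-module $B^*(\overline Q)$ is generated by $1$ and $l$. So our component is spanned by elements $h^i\cdot v_n^kl$.

Such an element vanishes if $\deg(v_n^kl)<b$, because then $v_n^kl$ is rational. Since $\deg(v_n^kl)\equiv b+j\pmod{2^n-1}$ and $r-2^n<2^n-1$, the only remaining possibility is
$$\deg(v_n^kl)=b+j,\qquad i=r-2^n-j\geq0.$$
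This proves the first two claims. If $j=0$, then $v_n^kl$ lies in $C^b\simeq\mathrm{Inv}^{n+2}(Q)$, which is zero unless $q$ is minimal.

(3) For $r\le b$ apply Theorem 5.3(1). By Theorem 5.1(3) and Lemma 6.2, the kernel of $B^{b+1}(Q)\to B^{b+1}(\overline Q)$ has order at most $2$. So $B^{b+1}(Q)$ is a finitely generated $\mathbb Z_{(2)}$-module, and so is its quotient $\mathrm{CH}^{2^{n+1}}(Q)$. $\square$

## 7. Torsion cycles and cohomological invariants of algebraic groups

Recall that a field is *$p$-special* if all its finite extensions have $p$-power degree.

**Lemma 7.1.** *Let $n\ge2$, and let $G$ be a semisimple group of inner type over a $p$-special field $F$. Assume that $G$ splits over an extension $F'$ such that $H^m(F)\to H^m(F')$ is injective for $m\le n+1$.*

*If $p$ is odd, then $G$ is split. If $p=2$, there is a finite set $\mathcal S$ of Pfister forms, each at least $(n+2)$-fold, with the following property: whenever $L/F$ splits all forms in $\mathcal S$, the group $G$ splits over an odd degree extension of $L$.*

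*Proof.* We may assume that $G$ is simple. Its Tits algebras vanish over $F'$, hence over $F$. The same then holds for its Rost invariant. By the classification results collected in the proof of [SS, Theorem 9.1(3)], either $G$ is split, or $p=2$ and one of the following two cases occurs.

In the first case $G$ is isogenous to $\mathrm{Spin}(q)$. Put $q'=q$ if $\dim q$ is even, and $q'=q\perp\langle-\mathrm{disc}\,q\rangle$ otherwise. The form $q'$ is hyperbolic over $F'$. Hence its invariants in $I^m/I^{m+1}\simeq H^m_{\mathrm{et}}(F,\mathbb Z/2)$ vanish successively for $m\le n+1$. So $q'$ is a sum, in the Witt ring, of forms similar to $(n+2)$-fold Pfister forms. Let $\mathcal S$ consist of these Pfister forms.

In the second case $G$ has type $\mathrm E_8$. By [Sem16, Theorem 8.7] there is $u\in H^5_{\mathrm{et}}(F,\mathbb Z/2)$ such that $u_L=0$ if and only if $G$ splits over an odd degree extension of $L$. If $n\ge4$, then $u=0$, and we take $\mathcal S=\emptyset$. If $n\le3$, write $u$ as a sum of symbols and take the corresponding $5$-fold Pfister forms. $\square$

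**Theorem 7.2.** *Let $n\ge1$, and let $X$ be a $K(n)$-split projective homogeneous variety under a semisimple group $G$. Then*
$$\theta\colon\mathrm{Ker}\big(H^{n+2}(F)\to H^{n+2}(F(X))\big)\to\mathrm{Tors}\,\mathrm{CH}^{\frac{p^n-1}{p-1}+1}(X)$$
*is an isomorphism.*

*Proof.* By Theorem 5.3(3) it remains to prove injectivity for $n\ge2$. Let $0\ne\alpha\in\mathrm{Inv}^{n+2}(X)$. By naturality it suffices to find an extension $E/F$ with $\theta(\alpha_E)\ne0$. We may assume that $F$ is $p$-special and that $G$ acts faithfully.

The Schubert classes of $\overline X$ are indexed by the Weyl orbit $\mathcal O$ of a Galois-invariant dominant weight. Since the action of $G$ is faithful, $\mathcal O$ spans the rational weight space. By Corollary 3.2 the Galois group fixes all Schubert classes. So $G$ has inner type.

We first construct a field $F'$ as in Lemma 7.1 (compare [LS25]). Suppose that $G$ is not split over an extension $L$. By [CGM05] and [Br05], the motive of $X_L$ is a sum of Tate twists of motives of projective homogeneous varieties $Z$ under the semisimple anisotropic kernel. They correspond to the orbits of the Weyl group of this kernel on $\mathcal O$. That action is non-trivial, so some $Z$ has positive dimension.

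A direct summand of a split $K(n)$-motive is split, so $Z$ is $K(n)$-split. By Theorem 5.1(1), $H^m(L)\to H^m(L(Z))$ is injective for $m\le n+1$. The split rank of $G$ increases over $L(Z)$. Starting from $L=F$ and iterating, we obtain $F'$.

If $p$ is odd, Lemma 7.1 shows that $X$ has a rational point, which contradicts $\alpha\neq0$. So $p=2$. Let $\mathcal S$ be as in the lemma. As long as $\mathcal S$ contains an anisotropic form $\pi$ with $[\pi]\ne\alpha$, replace the base field by the function field of $\pi$. By 2.4 the class $\alpha$ stays non-zero.

We arrive at a field $E$ over which every form in $\mathcal S$ is either split or has symbol $\alpha_E$. They are not all split, since otherwise $X_E$ would have a zero-cycle of odd degree and $\alpha_E$ would vanish. Thus $\alpha_E=[\pi]$ for an anisotropic $(n+2)$-fold Pfister form $\pi$, and $X$ has a zero-cycle of odd degree over $E(\pi)$. By 2.4, $\mathrm{Inv}^{n+2}(X_E)=\{0,\alpha_E\}$.

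Conversely, $\pi$ splits over $E(X)$, because $\alpha$ vanishes there. By [Kar13, Corollary 2.15], the upper motives modulo $2$ of $X_E$ and of the quadric of $\pi$ are isomorphic. The latter is the Rost motive, whose geometric generator in codimension $b=2^{n+1}-1$ is not rational. So $\mathrm{CH}^b(X_E)\to\mathrm{CH}^b(\overline{X_E})$ is not surjective.

For the module $C$ attached to $X_E$, this means that $(C/(v_1,\dots,v_n)C)^b\ne0$. By Theorem 5.3(2), this group is a quotient of $\mathrm{Tors}\,\mathrm{CH}^{b_n+1}(X_E)$. Since that torsion group is generated by $\theta(\alpha_E)$, we get $\theta(\alpha_E)\ne0$. $\square$

Finally we obtain a converse to [SS, Theorem 7.19]. It gives a criterion for the splitting studied in [SS, Theorem 9.1] which is the same for all Dynkin types and all heights.

**Corollary 7.3.** *Let $G$ be a semisimple group of inner type whose Tits algebras have index prime to $p$. Let $Y$ be its variety of Borel subgroups. For $n\ge1$ the following conditions are equivalent:*

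1. *$Y$ is $K(n)$-split;*
2. *$\mathrm{CH}^r(Y)$ has no $p$-torsion for $r\le\frac{p^n-1}{p-1}$;*
3. *$\mathrm{CH}^{b_m+1}(Y)$ has no $p$-torsion for $1\le m<n$.*

*Proof.* The implication $(1)\Rightarrow(2)$ is [SS, Theorem 7.19], and it also follows from Theorem 5.3(2). The implication $(2)\Rightarrow(3)$ is clear.

Assume (3). By [SS, Lemma 7.8], $Y$ is $K(m)$-split if and only if $K(m)^*(Y)\to K(m)^*(\overline Y)$ is surjective. By transfer, this condition is insensitive to extensions of degree prime to $p$. So we may assume that $F$ is $p$-special. By Panin's theorem [Pa94], $Y$ is $K(1)$-split.

Suppose that $Y$ is $K(m)$-split for some $1\le m<n$. By Theorems 5.1(1) and 7.2, the map $H^i(F)\to H^i(F(Y))$ is injective for $i\le m+2$. The field $F(Y)$ splits $G$, so Lemma 7.1 applies with $m+1$ in place of $n$. If $p$ is odd, $G$ is split and we are done.

If $p=2$, the forms in $\mathcal S$ are at least $(m+3)$-fold. By [SS, Lemma 6.12, Corollary 6.13 and the proof of Proposition 6.18], they are split by a tower $L/F$ of function fields of affine norm quadrics for which $K(m+1)^*(Y)\to K(m+1)^*(Y_L)$ is surjective. The group $G$ splits over an odd degree extension of $L$. Hence $Y$ is $K(m+1)$-split, and (1) follows by induction. $\square$

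## References

[BKWX22] T. Bachmann, H. J. Kong, G. Wang, Z. Xu, *The Chow $t$-structure on the $\infty$-category of motivic spectra*, Ann. of Math. 195 (2022).

[Br05] P. Brosnan, *On motivic decompositions arising from the method of Białynicki-Birula*, Invent. Math. 161 (2005).

[CGM05] V. Chernousov, S. Gille, A. Merkurjev, *Motivic decomposition of isotropic projective homogeneous varieties*, Duke Math. J. 126 (2005).

[GM95] J. Greenlees, J. P. May, *Completions in algebra and topology*, in: Handbook of Algebraic Topology, 1995.

[Ho15] M. Hoyois, *From algebraic cobordism to motivic cohomology*, J. reine angew. Math. 702 (2015).

[Ka99] B. Kahn, *Motivic cohomology of smooth geometrically cellular varieties*, Proc. Sympos. Pure Math. 67 (1999).

[Kar91] N. Karpenko, *Algebro-geometric invariants of quadratic forms*, Leningrad Math. J. 2 (1991).

[Kar13] N. Karpenko, *Upper motives of algebraic groups and incompressibility of Severi–Brauer varieties*, J. reine angew. Math. 677 (2013).

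[KM02] N. Karpenko, A. Merkurjev, *Rost projectors and Steenrod operations*, Doc. Math. 7 (2002).

[La73] P. Landweber, *Annihilator ideals and primitive elements in complex bordism*, Illinois J. Math. 17 (1973).

[LS25] A. Lavrenov, P. Sechin, *Invertible Morava motives in quadrics*, arXiv:2504.20029.

[Le09] M. Levine, *Comparison of cobordism theories*, J. Algebra 322 (2009).

[LM] M. Levine, F. Morel, *Algebraic cobordism*, Springer, 2007.

[LT15] M. Levine, G. S. Tripathi, *Quotients of MGL, their slices and their geometric parts*, arXiv:1501.02436.

[MT95] A. Merkurjev, J.-P. Tignol, *The multipliers of similitudes and the Brauer group of homogeneous varieties*, J. reine angew. Math. 461 (1995).

[Na07] N. Naumann, *The stack of formal groups in stable homotopy theory*, Adv. Math. 215 (2007).

[OVV07] D. Orlov, A. Vishik, V. Voevodsky, *An exact sequence for $K^M_*/2$ with applications to quadratic forms*, Ann. of Math. 165 (2007).

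[Pa94] I. Panin, *On the algebraic $K$-theory of twisted flag varieties*, $K$-Theory 8 (1994).

[Pe98] E. Peyre, *Galois cohomology in degree three and homogeneous varieties*, $K$-Theory 15 (1998).

[Ri05] J. Riou, *Dualité de Spanier–Whitehead en géométrie algébrique*, C. R. Math. Acad. Sci. Paris 340 (2005).

[Sec18] P. Sechin, *On the structure of algebraic cobordism*, Adv. Math. 333 (2018).

[Sec] P. Sechin, *Chern classes from Morava $K$-theories to $p^n$-typical oriented theories*, arXiv:1805.09050.

[SS] P. Sechin, N. Semenov, *Applications of the Morava $K$-theory to algebraic groups*, Ann. Sci. Éc. Norm. Supér. 54 (2021). Numbering follows arXiv:1805.09059.

[Sem16] N. Semenov, *Motivic construction of cohomological invariants*, Comment. Math. Helv. 91 (2016).

[VY07] A. Vishik, N. Yagita, *Algebraic cobordisms of a Pfister quadric*, J. London Math. Soc. 76 (2007).

[Vo11] V. Voevodsky, *On motivic cohomology with $\mathbb Z/l$-coefficients*, Ann. of Math. 174 (2011).
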